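# A zero–one law for spectra of composition operators on the Schwartz space, and the spectrum for every polynomial symbol

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spectrum of any composition operator on $\mathscr S(\mathbb R^d)$ contains either all or none of the exterior of the unit disc, and we characterize the two alternatives. We deduce the spectrum on $\mathscr S(\mathbb R)$ for every polynomial symbol. Fernández, Galbis and Jordá had left this problem open already in degree three. We also show that, off the unit circle, exactly seven sets occur as spectra of composition operators on $\mathscr S(\mathbb R)$.

## 1. Introduction

A smooth map $\varphi:\mathbb R^d\to\mathbb R^d$ is a *symbol* if $Tf=C_\varphi f=f\circ\varphi$ defines a continuous operator on $\mathscr S=\mathscr S(\mathbb R^d)$. The spectrum $\sigma(T)$ is the set of $\lambda\in\mathbb C$ for which $T-\lambda$ is not bijective. We write $\varphi_n$ for the $n$-th iterate, and
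$$\langle x\rangle=2+|x|,\qquad \mathbb D=\{|\lambda|<1\},\qquad \mathbb D^*=\mathbb D\setminus\{0\},\qquad \mathbb E=\{|\lambda|>1\}.$$

### Previous results

Fernández, Galbis and Jordá [FGJ1] computed several spectra on $\mathscr S(\mathbb R)$, including those of translations and dilations. They also showed that mean ergodicity implies $\sigma(T)\subset\overline{\mathbb D}$. In [FGJ2] they proved the following for real polynomials of degree at least two.

- If $\varphi$ has no real fixed point, then $\sigma(T)=\{0\}$. Otherwise $\sigma(T)\supset\overline{\mathbb D}\setminus\{0\}$.
- $0\in\sigma(T)$ if and only if $\varphi'$ has a real zero.
- $\sigma(T)\supset\mathbb C\setminus\{0\}$ if some fixed point $p$ has $\varphi'(p)>1$ and $\varphi^{(j)}(p)\ge0$ for all $j\ge2$.
- Subexponential bounds on all derivatives of the iterates make the Neumann series converge on $\mathbb E$. They verified such bounds by computation for $x^2+\frac14$ and $x+x^3$.

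This settles quadratics, and cubics with positive leading coefficient. For the remaining cubics they obtained partial results and wrote "we lack a complete characterization".

Later work treats power boundedness in all dimensions [AJK], resolvents between Gelfand–Shilov classes [AFG], and shadowing and expansivity [HR]. To my knowledge, [FGJ2] has remained the best result on the spectrum.

### New results

**Theorem A (zero–one law).** For any symbol $\varphi$ on $\mathbb R^d$ the following are equivalent.

(a) $T-\lambda$ is surjective for some $\lambda\in\mathbb E$.

(b) $\sigma(T)\subset\overline{\mathbb D}$.

(c) $\sum_n z^nT^nf$ converges in $\mathscr S$ for all $f\in\mathscr S$ and $z\in\mathbb D$.

(d) For every $\varepsilon>0$ there is $q$ such that $\langle x\rangle+\|D\varphi_n(x)\|\le e^{\varepsilon n}\langle\varphi_n(x)\rangle^q$ for all $x$ and $n$.

(e) For every $\varepsilon>0$ and every multi-index $\alpha$ there is $q$ such that $\langle x\rangle+|\partial^\alpha\varphi_n(x)|\le e^{\varepsilon n}\langle\varphi_n(x)\rangle^q$ for all $x$ and $n$.

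For $d=1$, a real periodic orbit (cycle) of period $n$ through $p$ is *repelling* if $|\varphi_n'(p)|>1$.

**Theorem B (polynomials).** Let $\varphi$ be a real polynomial of degree $m\ge2$.

1. If $\varphi$ has no real fixed point, then $\sigma(T)=\{0\}$.
2. If $\varphi$ has a real fixed point but no repelling real cycle, then $\sigma(T)\setminus\{0\}=\overline{\mathbb D}\setminus\{0\}$.
3. If $\varphi$ has a repelling real cycle, then $\sigma(T)\setminus\{0\}=\mathbb C\setminus\{0\}$.

Case 3 occurs exactly when there is a repelling real cycle whose period divides $2^{m-1}$.

Case 1 and the inclusion of the punctured disc are from [FGJ2]. Together with the criterion for $0\in\sigma(T)$ above, Theorem B determines the spectrum by a finite algebraic test. In the open cubic case the answer is explicit.

**Corollary C.** Let $\varphi$ be a cubic with negative leading coefficient. If $\varphi$ is affinely conjugate to $-x+cx^2-x^3$ with $|c|\le1$, then $\sigma(T)=\overline{\mathbb D}\setminus\{0\}$. Otherwise $\sigma(T)\supset\mathbb C\setminus\{0\}$.

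**Theorem D (several variables).** Let $\varphi$ be a symbol on $\mathbb R^d$ with $|\varphi(x)|\ge|x|^\gamma$ for some $\gamma>1$ and all large $|x|$. Let $K$ be the set of points with bounded orbit. If $K=\emptyset$, then $\sigma(T)=\{0\}$. Otherwise put
$$\chi=\lim_{n\to\infty}\frac1n\log\max_K\|D\varphi_n\|\in[-\infty,\infty).$$
Then $\sigma(T)\setminus\{0\}$ equals $\overline{\mathbb D}\setminus\{0\}$ if $\chi\le0$, and equals $\mathbb C\setminus\{0\}$ if $\chi>0$.

**Theorem E (all symbols on the line).** As $\varphi$ ranges over all symbols on $\mathbb R$, the set $\sigma(T)\setminus\partial\mathbb D$ takes exactly seven values:
$$\emptyset,\quad\{0\},\quad\mathbb D^*,\quad\mathbb D,\quad\mathbb E,\quad\mathbb D^*\cup\mathbb E,\quad\mathbb D\cup\mathbb E.$$

**Theorem F (closed manifolds).** Let $\varphi$ be a smooth self-map of a closed Riemannian manifold $M$, and define $\chi$ as above with $K=M$. If $\chi\le0$, the spectrum of $C_\varphi$ on $C^\infty(M)$ lies in $\overline{\mathbb D}$. If $\chi>0$, then for every $z\in\mathbb D^*$ there is $g\in C^\infty(M)$ such that $\sum_n z^ng\circ\varphi_n$ is not smooth. In that case the spectrum contains $\mathbb E$.

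For general symbols we make no claim about the unit circle, nor about its interior when $d\ge2$.

### Method

We start from the key idea of Asensio, Jordá and Kalmes [AJK, Lemma 2.1 and the erratum], which has precursors in [GJ, FGJ1]. Testing an operator estimate on a bump function with prescribed jet at $\varphi_n(x)$ gives a pointwise bound that is polynomial in $\langle\varphi_n(x)\rangle$. We also use their observation that rapid escape absorbs products along an orbit [AJK, Lemma 5.6].

In [AJK] each operator is tested separately. A resolvent controls only a sum of all the iterates, whose terms can cancel, and it may lose arbitrarily many derivatives. Lemma 2 below builds a bump that prevents cancellation. Lemma 3 turns this into a modulus of continuity for the iterates. Lemma 4 recovers bounds on all derivatives. Its use of Taylor polynomials of a high iterate and Markov's inequality is in the spirit of Yomdin [Y].

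## 2. Preliminaries

Put $\|g\|_m=\max_{|\alpha|\le m}\sup_x\langle x\rangle^m|\partial^\alpha g(x)|$. Constants and exponents never depend on $x$, $n$ or the parameter $t\ge2$ used below. We often absorb constants into powers of $t$ or of $\langle x\rangle$. Fix $\kappa\in C_c^\infty(B(0,2))$ with $0\le\kappa\le1$ and $\kappa=1$ on the closed unit ball.

By [GJ, Theorem 2.3 and Remark 2.4], a smooth map $\varphi$ is a symbol if and only if for every $\alpha$ there is $q$ with
$$\langle x\rangle+|\partial^\alpha\varphi(x)|\le\langle\varphi(x)\rangle^q\qquad(x\in\mathbb R^d).\tag{1}$$
In particular symbols are proper. Iterates of symbols are symbols.

The closed set $Y=\bigcap_n\varphi_n(\mathbb R^d)$ satisfies $\varphi(Y)=Y$. Indeed, for $y\in Y$ the sets $\varphi^{-1}(y)\cap\varphi_n(\mathbb R^d)$ are nonempty, compact and decreasing. So each $y_0\in Y$ has a *backward orbit* $(y_{-j})$ in $Y$, meaning $\varphi(y_{-j-1})=y_{-j}$.

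If $(T-\lambda)f=g$ and $z=1/\lambda$, iteration gives
$$f=z^nf\circ\varphi_n-\sum_{j=0}^{n-1}z^{j+1}g\circ\varphi_j.\tag{2}$$

**Lemma 1.** Let $F:\mathbb R^d\to\mathbb R^d$ be $C^1$ with $\|DF\|\le B\langle F\rangle^q$. If $t\ge\langle F(x)\rangle$ and $Bt^{2q}|x'-x|<1$, then $|F(x')-F(x)|\le Bt^{2q}|x'-x|$.

*Proof.* Move along the segment from $x$ to $x'$. As long as $|F-F(x)|\le1$, we have $\langle F\rangle\le t^2$, and so $\|DF\|\le Bt^{2q}$. Hence $|F-F(x)|$ never reaches $1$, and the bound holds on the whole segment. ∎

## 3. The zero–one law

Fix a symbol $\varphi$ and $z\in\mathbb D^*$. For bounded $g$ put
$$Wg=\sum_{j\ge0}z^jg\circ\varphi_j.$$

**Lemma 2 (a bump without cancellation).** For every $m$ there is $c$ with the following property. For all $x\in\mathbb R^d$, $n\ge0$ and $t\ge n+\langle\varphi_n(x)\rangle$, there is $g\in C_c^\infty(B(\varphi_n(x),1/t))$ with
$$0\le g\le1,\qquad\|g\|_m\le t^c,\qquad|Wg(x)|\ge|z|^n/4.$$

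*Proof. Earlier visits.* Put $x_j=\varphi_j(x)$ and $\eta=t^{-2}$. Let $\nu\in[0,n]$ be the least index with $|x_\nu-x_n|\le(n-\nu)\eta$, and put $y=x_\nu$. By minimality, $|x_j-y|>\eta$ for $j<\nu$. Thus every $g$ supported in $B(y,\eta)$ satisfies
$$Wg(x)=z^\nu\,Wg(y).\tag{3}$$
Also $\overline B(y,\eta)\subset B(x_n,1/t)$, and $\langle\cdot\rangle\le t^2$ on this ball.

*Later visits.* Choose $L\ge1$ with $\sum_{j>L}|z|^j\le1/8$. Choose $q\ge1$ with $\|D\varphi_j\|\le\langle\varphi_j\rangle^q$ for $0\le j\le L$. Put
$$\Lambda=t^{4q},\qquad Q=2\Lambda,\qquad d_j=|\varphi_j(y)-y|.$$
One of the $L+1$ intervals $(\eta Q^{-l-1},\eta Q^{-l}]$, $0\le l\le L$, contains none of $d_1,\dots,d_L$. Call it $(s,Qs]$, and let $S=\{0\le j\le L:d_j\le s\}$.

We claim that if $i\in S$ and $0\le j\le L-i$, then
$$j\in S\iff i+j\in S.$$
If either side holds, one of the points $\varphi_j(y)$, $\varphi_j(\varphi_i(y))$ lies in $\overline B(y,s)$. We have $|\varphi_i(y)-y|\le s$ and $\Lambda s<1$. Lemma 1, with $t^2$ in place of $t$, shows that the two points are within $\Lambda s$ of each other. So $d_j$ and $d_{i+j}$ are both at most $Qs$, and hence at most $s$. This proves the claim.

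Consequently either $S=\{0\}$, or $S$ consists of all multiples in $[0,L]$ of its least positive element $P$. In the second case $\sum_{j\in S}z^j=(1-z^{P'})/(1-z^P)$ with $P'>L$. In both cases $|\sum_{j\in S}z^j|\ge7/16$.

Take $g=\kappa((\cdot-y)/s)$. For $j\le L$, the value $g(\varphi_j(y))$ is $1$ if $j\in S$ and $0$ otherwise. Hence $|Wg(y)|\ge\frac7{16}-\frac18>\frac14$, and (3) gives the lower bound. The norm bound follows from $s\ge\eta Q^{-L-1}$. ∎

For the next two lemmas let $X\subset\mathbb R^d$ be nonempty, put $U=\{u:\operatorname{dist}(u,X)<1\}$, and assume $\varphi(U)\subset X$. Theorem A uses only $X=\mathbb R^d$. Consider the following property.

**(H)** For every $\varepsilon>0$ there is an integer $b\ge1$ such that, for all $x\in X$, $n\ge0$, $t\ge n+\langle\varphi_n(x)\rangle$ and $x'\in\mathbb R^d$,
$$|x'-x|\le e^{-\varepsilon n}t^{-b}\quad\Longrightarrow\quad|\varphi_n(x')-\varphi_n(x)|\le t^{-2}.$$

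**Lemma 3.** Suppose that $Wg$ is smooth on $U$ for all $g\in C_c^\infty(\mathbb R^d)$, and that for every $k$ there are $C,m$ with
$$\max_{|\alpha|\le k}\sup_U|\partial^\alpha Wg|\le C\|g\|_m.\tag{4}$$
Then (H) holds.

*Proof.* Choose $k\ge1$ with $e^{-\varepsilon k}\le|z|$. Take $m$ from (4), and then $c$ from Lemma 2. Lagrange interpolation at $0,\dots,k-1$ gives a constant $C_k$ such that, for $G\in C^k[0,k]$,
$$\sup_{[0,1]}|G|\le C_k\Big(\max_{0\le l<k}|G(l)|+\sup_{[0,k]}|G^{(k)}|\Big).\tag{5}$$
Choose $L$ with $C_k\sum_{j>L}|z|^j\le1/8$.

Let $2^b>k$, and suppose that the implication in (H) fails for some $x,x',n,t$. Put $v=x'-x$. The segment $x+[0,k]v$ lies in $U$. The set
$$E=\{\varphi_j(x+lv):0\le l<k,\ 0\le j\le n+L\}$$
has at most $k(n+L+1)\le t^p$ elements, where $p$ depends only on $k$ and $L$. Put $t_1=t^{p+4}$.

The curve $\tau\mapsto\varphi_n(x+\tau v)$, $0\le\tau\le1$, meets every sphere about $\varphi_n(x)$ with radius in $[0,t^{-2}]$. The radii within $1/t_1$ of some $|w-\varphi_n(x)|$, $w\in E$, have total measure at most $2t^{-4}<t^{-2}$. So some $u=x+\tau v$ with $0\le\tau\le1$ satisfies
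$$|\varphi_n(u)-\varphi_n(x)|\le t^{-2},\qquad\operatorname{dist}(\varphi_n(u),E)\ge1/t_1.$$

Apply Lemma 2 to $u,n,t_1$. The resulting $g$ vanishes on $E$, so
$$|Wg(x+lv)|\le\sum_{j>n+L}|z|^j\qquad(0\le l<k).$$
Now (4) and (5), applied to $G(s)=Wg(x+sv)$, give
$$\frac{|z|^n}4\le\frac{|z|^n}8+C'|v|^kt_1^c\le\frac{|z|^n}8+C'|z|^nt^{(p+4)c-bk}.$$
Here $C',p,c$ do not depend on $b$. Since $t\ge2$, the inequality is impossible for a sufficiently large fixed $b$. ∎

**Lemma 4.** Assume (H). For every $\varepsilon>0$ and $\alpha\ne0$ there is $A$ such that, for all $x\in X$ and $n\ge0$,
$$|\partial^\alpha\varphi_n(x)|\le e^{\varepsilon n}\rho^A,\qquad\text{where }\rho=n+\max_{0\le j\le n}\langle\varphi_j(x)\rangle.$$

*Proof.* We may assume $n\ge1$. Take $b$ from (H), and put $k=|\alpha|$ and $r=\max(2b,k)$. Only then choose $L$ with $r^{1/L}\le e^\varepsilon$. Put
$$N=\lceil n/L\rceil,\qquad n_i=\min(iL,n),\qquad y_i=\varphi_{n_i}(x)\qquad(0\le i\le N).$$
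For $i<N$ let $F_i=\varphi_{n_{i+1}-n_i}$, and let $P_i$ be its Taylor polynomial of degree $r$ at $y_i$.

Each $F_i$ is one of the symbols $\varphi_1,\dots,\varphi_L$, and $\langle F_i(y_i)\rangle\le\rho$. By Lemma 1, $\langle F_i\rangle\le\rho^2$ on a ball about $y_i$ whose radius is a fixed negative power of $\rho$. By (1) and Taylor's theorem there is therefore $a\ge2$, independent of $x,n,i$, such that
$$|F_i(u)-P_i(u)|\le\rho^a|u-y_i|^{r+1}\qquad\text{if }|u-y_i|\le\rho^{-a}.$$
Set $t=\rho^ae^{\varepsilon n/b}$ and $h=e^{-\varepsilon n}t^{-b}$. Since $\rho^at^{-r-1}\le t^{-2b}\le h$, we get
$$|u-y_i|\le1/t\quad\Longrightarrow\quad|F_i(u)-P_i(u)|\le h.\tag{6}$$

Let $|u_0-x|\le h$, and define $u_{i+1}=P_i(u_i)$. We claim that
$$|u_i-y_i|\le(i+1)t^{-2}\le1/t\qquad(0\le i\le N).\tag{7}$$
Assume this for all indices below $i$. Put $v_0=x$ and $v_l=F_{l-1}(u_{l-1})$ for $1\le l\le i$. These points lie in $X$, because $u_{l-1}\in U$. By (6), $|u_l-v_l|\le h$ for $0\le l\le i$.

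Put $w_{-1}=y_i$ and $w_l=\varphi_{n_i-n_l}(u_l)$. Then $\varphi_{n_i-n_l}(v_l)=w_{l-1}$. Applying (H) to the pairs $v_l,u_l$, successively for $l=0,\dots,i$, gives
$$|w_l-w_{l-1}|\le t^{-2}.$$
Each application is legitimate: the preceding ones give $|w_{l-1}-y_i|\le1$, so $n+\langle w_{l-1}\rangle\le\rho+1\le t$. Since $w_i=u_i$, summing proves (7).

The polynomial map $P=P_{N-1}\circ\dots\circ P_0$ has the same $r$-jet at $x$ as $\varphi_n$. Its degree is at most $r^N\le re^{\varepsilon n}$. By (7), $|P-y_N|\le1$ on the cube with centre $x$ and half-side $h/\sqrt d$.

Markov's inequality says that $\sup|p'|\le(\deg p)^2\ell^{-1}\sup|p|$ for a real polynomial $p$ on an interval of length $2\ell$. Applying it $k$ times in coordinate directions gives
$$|\partial^\alpha\varphi_n(x)|=|\partial^\alpha P(x)|\le C\big(e^{2\varepsilon n}/h\big)^k=Ce^{4k\varepsilon n}\rho^{abk}.$$
Since $\varepsilon$ was arbitrary, the lemma follows. ∎

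### Proof of Theorem A

Take $X=\mathbb R^d$. We first show that each of (a) and (d) implies both (H) and
$$\forall\varepsilon>0\ \exists q\ \forall x,n:\qquad\langle x\rangle\le e^{\varepsilon n}\langle\varphi_n(x)\rangle^q.\tag{8}$$

Under (d), (8) is immediate. Lemma 1 with $B=e^{\varepsilon n}$ gives (H) for any integer $b\ge2q+2$.

Under (a), put $z=1/\lambda$. By (2), $T-\lambda$ is also injective, and its inverse is $-zW$. By the open mapping theorem $W$ is continuous on $\mathscr S$, so Lemma 3 gives (H). For each $p$ there are $C,m$ with $\|Wg\|_p\le C\|g\|_m$. Testing on the bump of Lemma 2 yields
$$\langle x\rangle^p|z|^n\le4C\big(n+\langle\varphi_n(x)\rangle\big)^c.$$
Choosing $p$ with $|z|^{-1/p}\le e^{\varepsilon/2}$ gives (8).

Next, (H) and (8) imply (e). Given $\varepsilon$ and $\alpha\ne0$, take $A$ from Lemma 4. Applying (8) with $\varepsilon/A$ at each point $\varphi_j(x)$ gives
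$$\rho\le n+e^{\varepsilon n/A}\langle\varphi_n(x)\rangle^q.$$
Hence $|\partial^\alpha\varphi_n(x)|\le e^{2\varepsilon n}\langle\varphi_n(x)\rangle^{q'}$ for some $q'$. With (8) this is (e). Clearly (e) implies (d).

Finally assume (e). By the chain rule, for every $m$ and $\varepsilon$ there are $C$ and $m'\ge m$ such that, for $|\alpha|\le m$,
$$\langle x\rangle^m|\partial^\alpha T^nf(x)|\le Ce^{\varepsilon n}\langle\varphi_n(x)\rangle^{m'}\max_{|\beta|\le m}|(\partial^\beta f)(\varphi_n(x))|.$$
Thus, for every integer $p\ge0$,
$$\|T^nf\|_m\le Ce^{\varepsilon n}\Big(\inf_x\langle\varphi_n(x)\rangle\Big)^{-p}\|f\|_{m'+p}.\tag{9}$$
The case $p=0$ gives (c). The Neumann series then gives (b), and (b) implies (a). ∎

**Corollary 5.** If (d) holds and $\inf_x\langle\varphi_n(x)\rangle\ge e^{cn}$ for some $c>0$ and all large $n$, then $\sigma(T)=\{0\}$.

*Proof.* By (9) with $p$ large, the Neumann series converges for every $\lambda\ne0$. Also $T^n\kappa=0$ for large $n$, so $T$ is not injective. ∎

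### Proof of Theorem F

Embed $M$ in some $\mathbb R^d$. Dilate it so that the nearest-point projection $\pi$ is smooth on the $3$-neighbourhood of $M$. The value of $\chi$ does not depend on the metric. Choose a smooth map $\Phi$ equal to $\varphi\circ\pi$ on the $2$-neighbourhood and to the identity outside a compact set. Then $\Phi$ is a symbol. With $X=M$, we have $\Phi_n=\varphi_n\circ\pi$ on $U$ for $n\ge1$.

Suppose that $W_\varphi g=\sum_n z^ng\circ\varphi_n$ is smooth for every $g\in C^\infty(M)$. By (2), this holds whenever $C_\varphi-1/z$ is surjective. The closed graph theorem makes $W_\varphi$ continuous. For $g\in C_c^\infty(\mathbb R^d)$ we have
$$W_\Phi g=g+z\,\big(W_\varphi(g|_M)\big)\circ\varphi\circ\pi\qquad\text{on }U,$$
so (4) holds for $\Phi$. Lemmas 3 and 4, with $\rho\le n+C$, give $\chi\le0$.

Conversely, if $\chi\le0$, then $\|D\Phi_n\|\le C_\varepsilon e^{\varepsilon n}$ on $U$, and the mean value theorem gives (H). By Lemma 4, every derivative of $\Phi_n$ grows subexponentially on $M$. So the Neumann series converges in $C^\infty(M)$ for all $\lambda\in\mathbb E$. ∎

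## 4. Polynomial symbols

### Proof of Theorem D

Choose $R\ge2$ with $|\varphi(x)|\ge|x|^\gamma$ for $|x|\ge R$. The compact sets $K_N=\{x:|\varphi_N(x)|\le R\}$ decrease to $K$, and $K\subset B(0,R)$. Write $x_j=\varphi_j(x)$.

*The exterior.* Condition (d) implies $\chi\le0$. So if $\chi>0$, Theorem A gives $\mathbb E\subset\sigma(T)$.

Suppose instead that $K=\emptyset$ or $\chi\le0$. We verify (d). The bound on $\langle x\rangle$ follows from $|x|\le\max(R,|x_n|)$. If $|x|\ge R$, then $|x_j|\le|x_n|^{\gamma^{j-n}}$ for $j\le n$. By (1), for some fixed $a$,
$$\|D\varphi_n(x)\|\le\prod_{j=1}^n|x_j|^a\le|x_n|^{a\gamma/(\gamma-1)}\qquad(|x|\ge R).\tag{10}$$

Given $\varepsilon$, choose $L\ge1$ so that the open set $\{\|D\varphi_L\|<e^{\varepsilon L}\}$ contains $K$. It then contains some $K_N$. For arbitrary $x$ and $n$, let $\nu\le n$ be the first index with $|x_\nu|>R$, or put $\nu=n$ if there is none. Then $x_j\in K_N$ for $j<\nu-N$.

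All but at most $N+L$ of the first $\nu$ steps can therefore be grouped into blocks of length $L$ that start in $K_N$. The remaining steps start in $\overline B(0,R)$. Hence $\|D\varphi_\nu(x)\|\le Ce^{\varepsilon\nu}$. If $\nu<n$, we apply (10) at $x_\nu$. This proves (d), so $\sigma(T)\subset\overline{\mathbb D}$.

If $K=\emptyset$, then some $K_N$ is empty. Thus $|\varphi_{N+j}|\ge2^{\gamma^j}$ everywhere, and Corollary 5 gives $\sigma(T)=\{0\}$.

*The punctured disc.* Let $K\ne\emptyset$ and $0<|\lambda|\le1$, and suppose that $T-\lambda$ is surjective. Each set $\varphi_n(\mathbb R^d)$ is closed, connected and unbounded, and meets $K$. By compactness, $Y$ contains a point $y_0$ with $|y_0|=R$. Extend it to a full orbit $(y_j)_{j\in\mathbb Z}$.

The forward orbit escapes doubly exponentially. The backward orbit accumulates only on $K$, since $y_{-j}\in K_j$. The point $y_0$ is not periodic. So there is $g\in C_c^\infty$ with $g(y_0)=1$ that vanishes on $K$ and at all $y_j$ with $j\ne0$.

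Solve $(T-\lambda)f=g$. Letting $n\to\infty$ in (2) gives $f(y_{-j})=-\lambda^{-j-1}$. If $|\lambda|<1$, this contradicts the boundedness of $f$.

If $|\lambda|=1$, then $|f(p)|=1$ at an accumulation point $p\in K$ of the backward orbit. Moreover $f\circ\varphi=\lambda f$ on $K$. Now solve $(T-\lambda)F=f$. Then
$$F(\varphi_n(p))=\lambda^nF(p)+n\lambda^{n-1}f(p)$$
is unbounded, again a contradiction. ∎

### Proof of Theorem B

Theorem D applies. If $\varphi$ has no fixed point, every orbit is monotone and has no finite limit. Thus $K\ne\emptyset$ exactly when $\varphi$ has a real fixed point. A repelling cycle clearly forces $\chi>0$.

The converse is a one-dimensional form of a standard closing argument (compare [K]). We give the details because $\varphi$ may have critical points.

Let $\chi>0$. For each $n$ take a point of $K$ maximizing $|\varphi_n'|$, and the uniform measure on its first $n$ iterates. A weak limit $\mu$ of these measures is invariant. Upper semicontinuity gives $\int\log|\varphi'|\,d\mu\ge\chi$. In particular $\log|\varphi'|\in L^1(\mu)$.

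Apply the theorems of Birkhoff and Poincaré to the inverse of the natural extension of $(K,\varphi,\mu)$. They give a backward orbit $(x_{-j})$ in $K$ such that, with $D_j=|\varphi_j'(x_{-j})|$,
$$\frac1j\log D_j\to\chi_0\in(0,\infty),\qquad\liminf_{j\to\infty}|x_{-j}-x_0|=0.$$
Put $a_j=|\varphi'(x_{-j})|=D_j/D_{j-1}$. Then $\sum_{j\ge1}(a_jD_j)^{-1}<\infty$.

Let $B$ bound $|\varphi''|$ on the closed $1$-neighbourhood of $K$. Choose $\delta>0$ so small that $2\delta/D_j\le1$ for all $j$, and that the numbers $\theta_j=2B\delta/(a_jD_j)$ have sum at most $1/2$. Define
$$r_0=\delta,\qquad r_j=\frac{r_{j-1}}{a_j(1-\theta_j)}\le\frac{2\delta}{D_j},\qquad J_j=[x_{-j}-r_j,\,x_{-j}+r_j].$$
On $J_j$ we have $|\varphi'|\ge a_j(1-\theta_j)$. So $\varphi$ is monotone on $J_j$, and $\varphi(J_j)\supset J_{j-1}$. Thus $\varphi_j$ has an inverse branch $G_j:J_0\to J_j$ with $|G_j'|\le2/D_j$.

For a suitable large $j$ we have $J_j\subset J_0$ and $D_j>2$. The fixed point of $G_j$ then lies on a repelling cycle. This proves cases 1–3.

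For the bound on the period we use two classical theorems.

- A polynomial of degree $m\ge2$ has at most $m-1$ attracting or parabolic cycles in $\mathbb C$ (Fatou; see [M, §§8 and 10]). Real cycles have real multipliers, so at most $m-1$ of them are non-repelling.
- If a continuous map of $\mathbb R$ has a cycle whose period is not in $\{1,2,4,\dots,2^{m-2}\}$, then it has cycles of all the periods $1,2,4,\dots,2^{m-1}$ (Sharkovskii [S]).

So either all periods divide $2^{m-2}$, or there are $m$ cycles with periods dividing $2^{m-1}$, and one of them is repelling. ∎

### Proof of Corollary C

Affine conjugation preserves the spectrum, so we may take $\varphi(x)=-x^3+ax+b$. We first show that if there is no repelling cycle, then some fixed point has multiplier $-1$.

Otherwise every fixed point, and there is at least one, satisfies $3x^2<1+a$. Write $1+a=3\xi^2$ with $\xi>0$, and put $H(s)=s^3-(2+a)s+b$. All fixed points lie in $(-\xi,\xi)$, so
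$$H(-2\xi)=\varphi(-\xi)+\xi>0>\varphi(\xi)-\xi=H(2\xi).$$
Hence $H$ has three simple real roots, and the middle root $s$ satisfies $|s|<2\xi$ and $H'(s)<0$.

The quadratic $x^2-sx+s^2-1-a$ has discriminant $3(4\xi^2-s^2)>0$. Call its roots $u,v$. Expanding shows that
$$\varphi(x)=s-x-(x+s)(x-u)(x-v).$$
So $\{u,v\}$ is a $2$-cycle, and its multiplier is $1-H'(s)(u-v)^2>1$. This is a contradiction.

Translating the fixed point of multiplier $-1$ to $0$, and reflecting if necessary, we are left with $\varphi(x)=-x+cx^2-x^3$, $c\ge0$. For this family,
$$\varphi_2(x)-x=x^3(x^2-cx+2)\big(x^2(x-c)^2+x^2+1-c^2\big).$$
If $c\le1$, then $\varphi'<0$ everywhere. So $0\notin\sigma(T)$ and all periods are at most two. The factorization shows that $0$ is the only periodic point, and it is not repelling.

If $c=1+w$ with $w>0$, the roots of $x^2-wx-w$ form a real $2$-cycle with multiplier $1+8w^2+2w^3>1$. Theorem B completes the proof. ∎

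## 5. Arbitrary symbols on the line

**Proposition 6.** Let $d=1$, and suppose that some $\lambda\in\mathbb D^*$ is not in $\sigma(T)$. Then either $\sigma(T)=\{0\}$ or $\sigma(T)\cap\mathbb D=\emptyset$.

*Proof.* Put $z=1/\lambda$ and $\mathcal R=(T-\lambda)^{-1}$. Fix $C,m$ with
$$\|\mathcal Rg\|_1\le C\|g\|_m.\tag{11}$$
The sets $\varphi_n(\mathbb R)$ are nested closed unbounded intervals. So $Y$ is empty, a closed half-line, or $\mathbb R$.

If $g\in C_c^\infty(\mathbb R\setminus Y)$, then $T^ng=0$ for large $n$, and
$$\mathcal Rg=-\sum_{j\ge0}z^{j+1}g\circ\varphi_j.\tag{12}$$
For any $g\in\mathscr S$ and any backward orbit, (2) and the boundedness of $\mathcal Rg$ give
$$\mathcal Rg(y_0)=\sum_{j\ge1}\lambda^{j-1}g(y_{-j}).\tag{13}$$

**Step 1: if $Y=\emptyset$, then $\sigma(T)=\{0\}$.** There is no fixed point. After a reflection, $v(x)=\varphi(x)-x$ is positive, and every orbit increases to $+\infty$. We claim that $v(x)\ge\langle x\rangle^{-q}$ for some $q$.

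Put $t=\langle x\rangle$. By (1) and Lemma 1 there is $a\ge1$ such that, whenever $v(x)\le1$, we have $|\varphi''|\le t^a$ within distance $t^{-a}$ of $x$. Put $\delta=t^{-a-2}$, and suppose that $v(x)\le\delta^2$. For $0\le s\le\delta$,
$$v(x+s)\le v(x+s)+v(x-s)\le2\delta^2+t^a\delta^2\le\delta/t.$$
So the orbit $x_j=\varphi_j(x)$ stays in $[x,x+\delta]$ up to time $\lfloor t/2\rfloor$.

Let $n\ge\lfloor t/2\rfloor$ be the first index with $x_{n+1}-x_n\ge n^{-2}$. It exists because $x_j\to\infty$, and $x_n\le x+3$. Choose $g$ equal to $1$ on $[x,x_n]$ and supported in $(x-1,x_n+n^{-2})$, with $\|g\|_m\le C'(tn^2)^m$. Since $t\le2n+2$, (11) and (12) give
$$\Big|\sum_{j=0}^nz^{j+1}\Big|\le C''n^{3m}.$$
As $|z|>1$, this bounds $n$, and hence $t$. Thus $v(x)>\langle x\rangle^{-2a-4}$ for large $|x|$, and the claim follows by compactness.

Now take any $x,n$ and put $y=\varphi_n(x)$. By the claim and (1), all other points of the orbit of $x$ are at distance at least $\langle y\rangle^{-q'}$ from $y$, for a fixed $q'$. Choose $g$ supported within half this distance of $y$, with $g(y)=g'(y)=1$ and $\|g\|_m\le\langle y\rangle^c$. By (12),
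$$\mathcal Rg(x)=-z^{n+1},\qquad(\mathcal Rg)'(x)=-z^{n+1}\varphi_n'(x).$$
By (11), $|z|^n(\langle x\rangle+|\varphi_n'(x)|)\le\langle\varphi_n(x)\rangle^{q''}$ for a fixed $q''$. Corollary 5 applies.

From now on $Y\ne\emptyset$.

**Step 2: $\varphi$ is injective on $Y$.** Suppose that $u\ne v$ in $Y$ and $\varphi(u)=\varphi(v)$. At most one of them is periodic, so assume that $u$ is not. Choose backward orbits of $u$ and $v$, the latter inside the cycle of $v$ if $v$ is periodic. By (13) at $\varphi(u)$,
$$\sum_{j\ge0}\lambda^j\delta_{u_{-j}}=\sum_{j\ge0}\lambda^j\delta_{v_{-j}}$$
as finite measures. The left side gives mass $1$ to $u$, so $u=v_{-j}$ for some $j\ge1$. Then $v=\varphi_j(u)=\varphi_j(v)$ is periodic. Hence $u=v_{-j}$ is periodic too, a contradiction.

Thus $\varphi|_Y$ is a monotone homeomorphism of $Y$. Let $\psi$ be its inverse. Call a nondegenerate compact interval $J\subset Y$ *wandering* if it misses $\varphi(J)$ and $\varphi_2(J)$. By monotonicity, its images under all integer powers of $\varphi|_Y$ are then pairwise disjoint. For $g$ supported in the interior of such a $J$, (13) gives
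$$\mathcal Rg=\lambda^{n-1}g\circ\psi_n\quad\text{on }\varphi_n(J)\qquad(n\ge1).\tag{14}$$

**Step 3: no fixed point $p$ of $\varphi_2$ has $|\varphi_2'(p)|<1$.** Such a point lies in $Y$. Near it there is a wandering interval $J$ whose images have lengths $|\varphi_n(J)|\le C\theta^n$, with $0<\theta<1$.

Take $g$ supported in the interior of $J$ with $\max|g|=1$. On $\varphi_n(J)$, the function $\mathcal Rg$ has maximum modulus $|\lambda|^{n-1}$ and vanishes near the endpoints. Taylor's theorem gives
$$|\lambda|^{n-1}\le\|\mathcal Rg\|_k(C\theta^n)^k$$
for all $k$ and $n\ge1$. This is false for large $n$ once $\theta^k<|\lambda|$.

**Step 4: $Y=\mathbb R$.** Otherwise, after a reflection, $Y=[p,\infty)$. Then $\varphi|_Y$ is increasing, $\varphi(p)=p$, and $\varphi'(p)\ge1$ by Step 3.

For $x<p$ close to $p$ we have $x<\varphi(x)<p$. Indeed, $\varphi(x)\le x$ would give $\varphi([x,p])\supset[x,p]$, and hence $x\in Y$. It follows that $\varphi'(p)=1$.

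The orbit $(x_n)$ of such a point increases to $p$, and the ratios of its consecutive gaps tend to $1$. So there are bumps $g_n$ supported in $(x_{n-1},x_{n+1})$ with $g_n(x_n)=1$ and $\|g_n\|_m=e^{o(n)}$. But (12) gives $|\mathcal Rg_n(x_0)|=|z|^{n+1}$, contradicting (11).

**Step 5: $\psi$ is a symbol.** We claim that, for some $q$,
$$\langle\varphi(x)\rangle+1/|\varphi'(x)|\le\langle x\rangle^q.\tag{15}$$
Put $t=\langle x\rangle$. By (1) and Lemma 1 there is a fixed $a\ge1$ with the following property. If $F\in\{\varphi,\varphi_2\}$ and $\langle F(u)\rangle\le t^2$, then $\langle F\rangle+|F''|\le t^a$ within distance $t^{-a}$ of $u$. Put $\delta=t^{-a-5}$ and $J=[x-\delta,x+\delta]$.

If $J$ is wandering, choose $g$ supported in its interior with $g(x)=g'(x)=1$ and $\|g\|_m\le t^c$. By (14), $\mathcal Rg(\varphi(x))=1$ and $(\mathcal Rg)'(\varphi(x))\,\varphi'(x)=1$. Now (11) gives (15).

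Otherwise $u,F(u)\in J$ for some $u$ and some $F\in\{\varphi,\varphi_2\}$. Suppose that $|F'(x)|\le1/4$. Then $|F'|\le1/2$ on $I=[u-4\delta,u+4\delta]$, and $F(I)\subset I$. This produces an attracting fixed point, contrary to Step 3.

So $|F'(x)|>1/4$, and also $\langle F(x)\rangle\le t^a$. If $F=\varphi$, this is (15). If $F=\varphi_2$, then (15) follows because (1) bounds both $\langle\varphi(x)\rangle$ and $|\varphi'(\varphi(x))|$ by a power of $\langle\varphi_2(x)\rangle$. This proves the claim.

In particular $\psi$ is smooth. Each derivative of $\psi$ at $\varphi(x)$ is a polynomial in $1/\varphi'(x)$ and the derivatives of $\varphi$ at $x$. By (1) and (15), $\psi$ also satisfies (1).

Thus $T$ is invertible, $T^{-1}=C_\psi$, and $1/\lambda\in\mathbb E\setminus\sigma(C_\psi)$. Theorem A gives $\sigma(T^{-1})\subset\overline{\mathbb D}$. Hence $\sigma(T)\cap\mathbb D=\emptyset$. ∎

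### Proof of Theorem E

By Theorem A, $\sigma(T)\cap\mathbb E$ is $\emptyset$ or $\mathbb E$. By Proposition 6, either $\sigma(T)=\{0\}$, or $\sigma(T)\cap\mathbb D$ is one of $\emptyset$, $\mathbb D^*$, $\mathbb D$. This leaves the seven listed sets.

All seven occur, as the table shows. The first row is trivial. The others follow from Theorem B and the criterion for $0\in\sigma(T)$, passing to $T^{-1}$ in the fifth row.

| $\varphi(x)$ | $\sigma(T)\setminus\partial\mathbb D$ |
|---|---|
| $x$ | $\emptyset$ |
| $x^2+1$ | $\{0\}$ |
| $x+x^3$ | $\mathbb D^*$ |
| $x+x^2$ | $\mathbb D$ |
| the inverse of $x+x^3$ | $\mathbb E$ |
| $2x+x^3$ | $\mathbb D^*\cup\mathbb E$ |
| $x^2$ | $\mathbb D\cup\mathbb E$ |

This completes the proof. ∎

## References

[AFG] H. Ariza, C. Fernández, A. Galbis, *Iterates of composition operators on global spaces of ultradifferentiable functions*, arXiv:2405.17033.

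[AJK] V. Asensio, E. Jordá, T. Kalmes, *Power boundedness and related properties for weighted composition operators on $\mathscr S(\mathbb R^d)$*, J. Funct. Anal. 288 (2025), 110745. Erratum, arXiv:2611.17382.

[FGJ1] C. Fernández, A. Galbis, E. Jordá, *Dynamics and spectra of composition operators on the Schwartz space*, J. Funct. Anal. 274 (2018), 3503–3530.

[FGJ2] C. Fernández, A. Galbis, E. Jordá, *Spectrum of composition operators on $\mathcal S(\mathbb R)$ with polynomial symbols*, Adv. Math. 365 (2020), 107052.

[GJ] A. Galbis, E. Jordá, *Composition operators on the Schwartz space*, Rev. Mat. Iberoam. 34 (2018), 397–412.

[HR] J. Henriquez-Amador, B. Rojas, *Linear dynamics of composition operators on Schwartz spaces*, arXiv:2608.22450.

[K] A. Katok, *Lyapunov exponents, entropy and periodic orbits for diffeomorphisms*, Publ. Math. IHÉS 51 (1980), 137–173.

[M] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.

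[S] A. N. Sharkovskii, *Co-existence of cycles of a continuous mapping of the line into itself*, Ukrain. Mat. Zh. 16 (1964), 61–71.

[Y] Y. Yomdin, *Volume growth and entropy*, Israel J. Math. 57 (1987), 285–300.
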